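# A Short Convergence Proof for Cyclic Block-Coordinate Updates in Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarti, Diakonikolas, and Kroer showed that their cyclic method ECyclicPDA solves two-player zero-sum extensive-form games at rate $O(1/K)$ in the number of cycles $K$. We give a short, self-contained proof of their theorem, with the same step sizes and constants, for every $\ell_p$ norm. The convergence argument consists of one summation by parts and one estimate. The only geometric input is that the error from using outdated reach probabilities is controlled by the Bregman divergence of the step. For $\ell_1$, this takes one line. For $1<p<\infty$, the norm inequality used in the original proof is false in general, and we replace it with a short averaging argument.

## 1 Introduction

In the sequence form [14], the Nash equilibria of a two-player zero-sum extensive-form game with perfect recall are the solutions of

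$$
\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\ \langle Mx,y\rangle, \tag{PD}
$$

where $\mathcal X$ and $\mathcal Y$ are polytopes called treeplexes.

Treeplexes are awkward for coordinate methods, because changing one decision rescales every coordinate beneath it. The Extrapolated Cyclic Primal-Dual Algorithm (ECyclicPDA) of Chakrabarti, Diakonikolas, and Kroer [2] gets around this by sweeping from the leaves to the root. During a sweep, it weights each new local decision by the reach probability from the previous sweep. Their main theorem [2, Theorem 3.2] bounds the duality gap of the averaged iterates and the divergence between the last iterate and any equilibrium.

**Contributions.** We reprove this theorem in full. The proof in [2] expands the error into four telescoping pairs of inner products and two telescoping pairs of squared norms. This leaves four boundary terms, which need a second round of estimates that is omitted there. We shorten the argument in three ways.

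1. A single error vector accounts for both players and all blocks, so we sum by parts only once.
2. We measure this error in Bregman divergence. The prox inequality then absorbs it directly, and there are no squared norms to telescope.
3. We treat the comparison point as iterate $K+1$. The boundary term becomes an ordinary term of the sum.

The second change also allows us to close a gap. The proof of [2, Lemma 3.3] bounds the norm of the rescaling error by the norm of the step. That bound is true for $p=1$, the case emphasized in [2], but it can fail for every $1<p<\infty$ (Section 4). Our Lemma 3.3 shows that the corresponding bound by the divergence always holds, with no loss in the constant.

**Related Work.** The only earlier proof of the theorem that we know is the one in [2]. The idea of treating a whole cycle as one extrapolated step is due to Song and Diakonikolas [13]. Their work, like the recent adaptive cyclic method of [15], assumes block-separable constraints.

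Proposition 3.1 puts ECyclicPDA in the prediction-correction form of Jiang and Mokhtari [7]; see also [9, 12]. Summing the corrections by parts and exploiting the unused round $K+1$ are familiar devices in optimistic online learning (see, e.g., [8]). Bounding operator errors by divergences appears in [1, 3]. We use these ideas but invoke no theorem from these papers.

Dilated regularizers and their bottom-up prox computation come from [6, 5], and the decomposition (2.3) appears in [11]. The recursion for $N_j$ in Lemma 3.3 computes the largest $\ell_1$ norm on a subtreeplex, and recursions of this kind are standard in strong convexity estimates [10, 4]. To our knowledge, the case $1<p<\infty$ of that lemma and its proof are new.

## 2 Notation and Preliminaries

### 2.1 Notation and Optimization Background

Fix $p\in[1,\infty]$ and let $\|\cdot\|$ be the $\ell_p$ norm. For a matrix $A$, let

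$$\|A\|_*=\max\{\langle Ax,y\rangle:\ \|x\|\le1,\ \|y\|\le 1\}.$$

This is the operator norm from $\|\cdot\|$ to its dual, and $\|A^\top\|_*=\|A\|_*$.

**Primal-dual Gap.** Write $z=(x,y)$ and $w=(u,v)$ for points of $\mathcal Z=\mathcal X\times\mathcal Y$, and let $F(z)=(M^\top y,-Mx)$. Define

$$
\mathrm{Gap}^w(z)=\langle Mx,v\rangle-\langle Mu,y\rangle=\langle F(z),z-w\rangle,
\qquad \mathrm{Gap}(z)=\max_{w\in\mathcal Z}\mathrm{Gap}^w(z).
$$

The function $\mathrm{Gap}^w$ is linear. It is nonnegative on $\mathcal Z$ when $w$ solves (PD).

**Facts from Convex Analysis.** Let $f$ be convex and differentiable on the relative interior (ri) of its domain. For $z$ in that relative interior, the Bregman divergence is $D_f(w,z)=f(w)-f(z)-\langle\nabla f(z),w-z\rangle$. We call $f$ $c$-strongly convex if $D_f(w,z)\ge\frac c2\|w-z\|^2$ always holds.

If a relative interior point $z^+$ minimizes $\langle \xi,\cdot\rangle+D_f(\cdot,z)$, then for every feasible $w$,

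$$
\langle \xi,z^+-w\rangle\le D_f(w,z)-D_f(w,z^+)-D_f(z^+,z). \tag{2.1}
$$

This is the first-order optimality condition, since the right-hand side equals $\langle\nabla f(z^+)-\nabla f(z),w-z^+\rangle$.

### 2.2 Extensive-Form Games

**Treeplexes.** A player's decision points $j$ form a finite rooted tree. A *sequence* is a pair $(j,a)$, where $a$ is an action at $j$. Let $\mathcal C_{j,a}$ be the set of decision points immediately following $(j,a)$, and let $\sigma_j$ be the sequence immediately preceding $j$.

A vector $x$ has one entry $x^{j,a}$ per sequence. We write $x^j=(x^{j,a})_a$, and set $x^{\sigma_j}=1$ when $j$ is the root. The treeplex consists of the vectors generated from the root downward by

$$x^j=x^{\sigma_j}b^j,$$

where each $b^j$ is a probability distribution on the actions at $j$. We call $b$ the *behavioral strategy* of $x$. The point $x$ is in the relative interior exactly when every $b^j$ has full support.

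**Indexing Notation.** Each player's decision points are partitioned into blocks $1,\dots,s$, so that the descendants of a point in block $t$ lie in blocks $1,\dots,t$. A superscript $(t)$ selects the entries of block $t$.

The rows of $M\neq0$ are indexed by the sequences of $\mathcal Y$, and the columns by those of $\mathcal X$. Let $M_x$ keep the entries of $M$ whose column block is strictly later than their row block, with zeros elsewhere. Let $M_y=M-M_x$. The two constants used in [2] are

$$
\mu_x=\|M_x\|_*+\|M_y\|_*,\qquad \mu_y=\|M_x^\top\|_*+\|M_y^\top\|_*. \tag{2.2}
$$

They are equal, and we write $\mu$ for their common value.

**Dilated Regularizers.** The regularizer on $\mathcal X$ is $\phi(x)=\sum_j x^{\sigma_j}\phi^j(b^j)$, where each $\phi^j$ is convex on its simplex and differentiable on the relative interior. The regularizer $\psi$ on $\mathcal Y$ has the same form. They are assumed to be $c_\phi$- and $c_\psi$-strongly convex, with $c_\phi,c_\psi>0$. We write $D(w,z)=D_\phi(u,x)+D_\psi(v,y)$.

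Let $x\in\mathcal X$ and $x'\in\operatorname{ri}\mathcal X$ have behavioral strategies $b$ and $b'$. The linearization at $x'$ of the $j$th summand of $\phi$ is $x^{\sigma_j}\phi^j(b'^j)+\langle\nabla\phi^j(b'^j),x^j-x^{\sigma_j}b'^j\rangle$. Subtracting it from that summand and adding over $j$ gives

$$
D_\phi(x,x')=\sum_j x^{\sigma_j}D_{\phi^j}(b^j,b'^j). \tag{2.3}
$$

In particular,

$$\langle h,x\rangle+D_\phi(x,x')=\sum_jx^{\sigma_j}\big[\langle h^j,b^j\rangle+D_{\phi^j}(b^j,b'^j)\big]$$

is minimized by backward induction. The optimal $b^j$ depends on $h$ only through its entries at $j$ and the descendants of $j$.

## 3 Analysis of the Extrapolated Cyclic Algorithm

Algorithm 1 restates the method of [2]. It uses the vectors

$$
\hat x_k^j=x_{k-1}^{\sigma_j}\,\frac{x_k^j}{x_k^{\sigma_j}},\qquad
\hat y_k^j=y_{k-1}^{\sigma_j}\,\frac{y_k^j}{y_k^{\sigma_j}},
$$

which combine the new behavioral strategies with the old reach probabilities. As in [2], the iterates are understood to lie in the relative interior, so that these ratios and the divergences are defined. This is automatic for the dilated entropy.

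> **Algorithm 1 (ECyclicPDA [2]).**
>
> Start from $z_0=(x_0,y_0)$. Set $x_{-1}=\hat x_0=x_0$, $\ y_{-1}=\hat y_0=y_0$, $\ \eta_0=0$, and $\eta=\sqrt{c_\phi c_\psi}/(\mu_x+\mu_y)$.
>
> For $k=1,\dots,K$:
>
> 1. Choose $0<\eta_k\le\eta$ and let $\theta_k=\eta_{k-1}/\eta_k$.
> 2. Set $\tilde x\leftarrow x_{k-1}+\theta_k(x_{k-1}-x_{k-2})$ and $\tilde y\leftarrow y_{k-1}+\theta_k(y_{k-1}-y_{k-2})$.
> 3. For $t=1,\dots,s$:
>    - (a) Set $h_k^{(t)}=(M^\top\tilde y)^{(t)}$.
>    - (b) Compute block $t$ of the behavioral strategy of $x_k=\arg\min_{x\in\mathcal X}\{\eta_k\langle h_k,x\rangle+D_\phi(x,x_{k-1})\}$.
>    - (c) Overwrite $\tilde x^{(t)}\leftarrow\big(\hat x_k+\theta_k(x_{k-1}-\hat x_{k-1})\big)^{(t)}$.
>    - (d) Set $g_k^{(t)}=(M\tilde x)^{(t)}$.
>    - (e) Compute block $t$ of the behavioral strategy of $y_k=\arg\min_{y\in\mathcal Y}\{-\eta_k\langle g_k,y\rangle+D_\psi(y,y_{k-1})\}$.
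>    - (f) Overwrite $\tilde y^{(t)}\leftarrow\big(\hat y_k+\theta_k(y_{k-1}-\hat y_{k-1})\big)^{(t)}$.
> 4. Recover $z_k=(x_k,y_k)$ from the behavioral strategies.
>
> Return $\bar z_K=\frac1{H_K}\sum_{k=1}^K\eta_kz_k$, where $H_K=\sum_{k=1}^K\eta_k$.

By the observation after (2.3), steps (b) and (e) do not depend on the blocks of $h_k$ and $g_k$ that are still to be computed. A cycle is therefore one prox step from $z_{k-1}$ with the vector $\eta_k(h_k,-g_k)$. We first compare this vector with $\eta_kF(z_k)$.

**Proposition 3.1.** *For $k\ge0$, let*

$$
e_k=\Big(M_x^\top(y_k-\hat y_k)+M_y^\top(y_k-y_{k-1}),\ \ -M_y(x_k-\hat x_k)-M_x(x_k-x_{k-1})\Big).
$$

*Then $\eta_kF(z_k)=\eta_k(h_k,-g_k)+\eta_ke_k-\eta_{k-1}e_{k-1}$ for all $k\ge1$.*

*Proof.* At step (a), the overwritten blocks of $\tilde y$ are $1,\dots,t-1$. At step (d), the overwritten blocks of $\tilde x$ are $1,\dots,t$. By the definitions of $M_x$ and $M_y$,

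$$
\begin{aligned}
h_k&=M_x^\top\big[\hat y_k+\theta_k(y_{k-1}-\hat y_{k-1})\big]+M_y^\top\big[y_{k-1}+\theta_k(y_{k-1}-y_{k-2})\big],\\
g_k&=M_y\big[\hat x_k+\theta_k(x_{k-1}-\hat x_{k-1})\big]+M_x\big[x_{k-1}+\theta_k(x_{k-1}-x_{k-2})\big].
\end{aligned}
$$

Since $M=M_x+M_y$, this says that $(h_k,-g_k)=F(z_k)-e_k+\theta_ke_{k-1}$. ∎

The main theorem of [2] is the following.

**Theorem 3.2.** *Let $(x^*,y^*)$ be any solution of (PD), and let $\Omega=\sup_{w\in\mathcal Z}D(w,z_0)$. For every $K\ge1$, Algorithm 1 satisfies*

$$
\frac{\mu_xD_\phi(x^*,x_K)+\mu_yD_\psi(y^*,y_K)}{\mu_x+\mu_y}\le D_\phi(x^*,x_0)+D_\psi(y^*,y_0)
\qquad\text{and}\qquad
\mathrm{Gap}(\bar z_K)\le\frac{\Omega}{H_K}.
$$

*If $\eta_k=\eta$ for all $k\geq 1$, then $H_K=K\eta$, and for any $\epsilon>0$ the gap is at most $\epsilon$ after $\Big\lceil\frac{(\mu_x+\mu_y)\,\Omega}{\sqrt{c_\phi c_\psi}\,\epsilon}\Big\rceil$ cycles.*

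Strong convexity bounds the differences $x_k-x_{k-1}$ and $y_k-y_{k-1}$ that occur in $e_k$. The next lemma gives the same bound for $x_k-\hat x_k$ and, applied to $\psi$, for $y_k-\hat y_k$. Only the first paragraph of its proof is needed in the $\ell_1$ setting.

**Lemma 3.3.** *Let $x,x'\in\operatorname{ri}\mathcal X$, let $b$ be the behavioral strategy of $x$, and let $\hat x^j=x'^{\sigma_j}b^j$. Then*

$$\frac{c_\phi}2\|x-\hat x\|^2\le D_\phi(x,x').$$

*Proof.* Let $\delta=x-x'$, with $\delta^{\sigma_j}=0$ at the root. Then $x^j-\hat x^j=\delta^{\sigma_j}b^j$, so

$$
\|x^j-\hat x^j\|\le|\delta^{\sigma_j}|=\Big|\sum_a\delta^{j,a}\Big|\le\|\delta^j\|_1. \tag{3.1}
$$

For $p=1$, summing over $j$ gives $\|x-\hat x\|\le\|\delta\|$. For $p=\infty$, the first inequality alone gives the same bound. Strong convexity finishes both cases.

For $1<p<\infty$, we apply strong convexity to a modified pair of strategies. Define

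$$N_j=1+\max_a\sum_{i\in\mathcal C_{j,a}}N_i$$

from the leaves upward, and let $a_j$ attain the maximum. Starting at $j$, the pure strategy that plays $a_i$ at every $i$ uses exactly $N_j$ sequences.

Draw $\tau$ uniformly from $(0,1)$. Call $j$ *frozen* if $\tau\le1/N_j$, and *free* otherwise. Descendants of frozen points are frozen. Obtain $u$ from $x$, and $u'$ from $x'$, by playing $a_j$ at every frozen $j$ and keeping the behavior at the free points. Then

$$
\frac{c_\phi}2\|u-u'\|^2\le D_\phi(x,x'). \tag{3.2}
$$

To see this, first let both strategies play a common full-support distribution at each frozen $j$, which keeps them in the relative interior. In (2.3), the nonnegative terms at frozen points become zero and the terms at free points are unchanged. Apply strong convexity, and let the common distributions tend to the point masses at $a_j$.

If $j$ is free, the entry $\delta^{j,a}$ occurs in $u-u'$ at $(j,a)$, and it occurs $N_i$ more times in the subtree of each frozen $i\in\mathcal C_{j,a}$. All other entries of $u-u'$ vanish. The point $j$ is free with probability $1-1/N_j$. It is free while its child $i$ is frozen with probability $1/N_i-1/N_j$. So the coefficient of $|\delta^{j,a}|^p$ in $\mathbb E\|u-u'\|^p$ is

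$$
1-\frac1{N_j}+\sum_{i\in\mathcal C_{j,a}}N_i\Big(\frac1{N_i}-\frac1{N_j}\Big)
=|\mathcal C_{j,a}|+1-\frac{1+\sum_{i\in\mathcal C_{j,a}}N_i}{N_j}\ \ge\ |\mathcal C_{j,a}|.
$$

By the first inequality in (3.1),

$$
\|x-\hat x\|^p\le\sum_i|\delta^{\sigma_i}|^p=\sum_{j,a}|\mathcal C_{j,a}|\,|\delta^{j,a}|^p\le\mathbb E\|u-u'\|^p .
$$

The lemma follows because (3.2) holds for every $\tau$. ∎

*Proof of Theorem 3.2.* Fix $w\in\mathcal Z$ and set $z_{K+1}:=w$. For $1\le k\le K+1$, let

$$\alpha_k=\sqrt{D_\phi(x_k,x_{k-1})},\qquad \beta_k=\sqrt{D_\psi(y_k,y_{k-1})},\qquad d_k=\alpha_k^2+\beta_k^2=D(z_k,z_{k-1}).$$

By (2.1) and Proposition 3.1, for $1\le k\le K$,

$$
\eta_k\mathrm{Gap}^w(z_k)\le D(w,z_{k-1})-D(w,z_k)-d_k+\langle\eta_ke_k-\eta_{k-1}e_{k-1},\,z_k-w\rangle .
$$

Summing by parts, with $\eta_0=0$ and $z_{K+1}=w$, gives

$$
H_K\mathrm{Gap}^w(\bar z_K)\le D(w,z_0)-\sum_{k=1}^{K+1}d_k+\sum_{k=1}^K\eta_k\langle e_k,z_k-z_{k+1}\rangle. \tag{3.3}
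$$

By Lemma 3.3, strong convexity, and (2.2), the two components of $e_k$ have dual norms at most $\mu\sqrt{2/c_\psi}\,\beta_k$ and $\mu\sqrt{2/c_\phi}\,\alpha_k$. By strong convexity, the two components of $z_k-z_{k+1}$ have norms at most $\sqrt{2/c_\phi}\,\alpha_{k+1}$ and $\sqrt{2/c_\psi}\,\beta_{k+1}$. Since $2\mu\eta_k\le\sqrt{c_\phi c_\psi}$,

$$
\eta_k\langle e_k,z_k-z_{k+1}\rangle\le\beta_k\alpha_{k+1}+\alpha_k\beta_{k+1}\le\frac{d_k+d_{k+1}}2. \tag{3.4}
$$

The right-hand side of (3.3) is therefore at most $D(w,z_0)-\frac12(d_1+d_{K+1})$. As $d_{K+1}=D(w,z_K)$, we obtain

$$
H_K\mathrm{Gap}^w(\bar z_K)+\tfrac12D(w,z_K)\le D(w,z_0)\qquad\text{for all }w\in\mathcal Z.
$$

Taking $w=(x^*,y^*)$ gives the first claim, because the gap term is then nonnegative and $\mu_x=\mu_y$. Dropping $D(w,z_K)$ and maximizing over $w$ gives the second. The cycle count comes from solving $\Omega/(K\eta)\le\epsilon$. ∎

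## 4 Discussion

The two remarks below are not used in the proof.

**Why the Lemma Uses the Divergence.** The proof of [2, Lemma 3.3] asserts, in our notation, that

$$\|x-\hat x\|\le\|(\delta^{\sigma_j})_j\|\le\|x-x'\|.$$

The middle vector contains $|\mathcal C_{j,a}|$ copies of $\delta^{j,a}$, so the second inequality need not hold. For $p=1$, (3.1) recovers the comparison between the outer terms. For $1<p<\infty$, that comparison can also fail.

For an example, take a root $r$ with two actions. Let the first be followed by $q$ decision points $j$, each with two actions, and set

$$
x^r=(0.4,0.6),\quad x^j=(0.3,0.1),\qquad x'^r=(0.6,0.4),\quad x'^j=(0.4,0.2).
$$

Then

$$
\|x-\hat x\|^p=q\,(0.15^p+0.05^p),\qquad \|x-x'\|^p=2\cdot0.2^p+2q\cdot0.1^p .
$$

By strict convexity of $t\mapsto t^p$, the first quantity is larger once $q$ is large. For $p=2$ and $q=20$, the two values are $0.5$ and $0.48$.

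**A Larger Step in the $\ell_1$ Setting.** Let $p=1$ and $L=\max_{i,j}|M_{ij}|$, so that $L\le\mu\le2L$. Up to sign, each entry of the second component of $e_k$ is a row of $M$ applied to a vector that equals $x_k-\hat x_k$ on some blocks and $x_k-x_{k-1}$ on the rest. Because (3.1) holds at each decision point separately, that vector has $\ell_1$ norm at most $\|x_k-x_{k-1}\|_1$. The same reasoning applies to the first component.

Hence $L$ can replace $\mu$ in the derivation of (3.4). Both inequalities of Theorem 3.2 then hold for all step sizes up to $\sqrt{c_\phi c_\psi}/(2L)$, which is up to twice the step allowed in [2] and does not depend on the partition into blocks.
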